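\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\acts}{\mathcal{A}}
\newcommand{\XN}{\mathcal{X}^N}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\Sk}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\FN}{F^N_{i\to\cdot}}

\title{Stochastic Stability in the\\ Large Population Double Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long run behavior of noisy best response dynamics, including logit and probit dynamics, when the population size is taken to infinity and then the noise level to zero. The result holds for every symmetric normal form game outside an explicit algebraic hypersurface, with any number of actions and no assumption about cycles or attractors. We prove that the rates of decay of stationary probabilities converge uniformly. These rates, and the waiting times for transitions, are governed by the optimal control problem that Sandholm and Staudigl obtained for the opposite order of limits. The two orders therefore agree whenever that problem describes the opposite order. We verify that it does in all generic coordination games with the marginal bandwagon property, and in all generic games with three actions under logit choice or four under probit choice.
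\end{abstract}

\section{Introduction}

In a stochastic evolutionary model, $N$ agents play a game repeatedly and occasionally revise their actions. They usually choose well, but make mistakes at a frequency set by a noise level $\eta$. The resulting Markov chain keeps moving among the equilibria and other stable sets of the game, and its stationary distribution records how its time is divided among them. Since Foster and Young (1990), Kandori, Mailath, and Rob (1993), and Young (1993), limits of this distribution have served as a criterion for equilibrium selection.

There are two limits to take, and they can be taken in either order. The \emph{small noise double limit} sends $\eta$ to zero first, so that mistakes are rare in the population as a whole. The \emph{large population double limit} sends $N$ to infinity first, so that mistakes are rare for each agent but are always present in the population. Binmore and Samuelson (1997) argue that economic applications usually call for giving priority to the population size.

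With two actions the process is a birth--death chain, and Sandholm (2010) shows that the order of limits is irrelevant. With more actions, most of what is known concerns the small noise double limit. Sandholm and Staudigl (2016) show under regularity assumptions that it is described by an optimal control problem. This problem has been solved in a number of games by those authors, by Arigapudi (2020), by Hwang and Rey-Bellet (2021), and by Sandholm, Tran, and Arigapudi (2022).

For the other order, Sandholm and Staudigl (2018) prove a sample path large deviation principle at a fixed noise level and over a fixed time horizon. They leave open both the long run theory for games with several attractors and the passage to small noise, and they anticipate that the two orders of limits agree in typical cases. The closest subsequent work is by Tran (2023), who recasts the question of agreement as a selection problem for partial differential equations and obtains answers for logit choice in coordination games.\footnote{Staudigl, Arigapudi, and Sandholm (2022) survey both orders of limits.}

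This paper determines the large population double limit for generic normal form games. Our only assumption on the game is that finitely many determinants formed from the payoff matrix are nonzero. Theorem \ref{thm:main} shows that the stationary distribution and the waiting times are then governed by the control problem of Sandholm and Staudigl (2016). The best response dynamic may have any number of attractors, and it may cycle or be chaotic. The same conclusions hold for simultaneous limits in which the noise is not too small; under logit choice it is enough that $N\eta$ stay bounded away from zero.

Theorem \ref{thm:orders} compares the orders of limits. They agree if nearly optimal transitions of the finite population can be made in $O(N^2)$ steps under logit choice, or $O(N^3)$ steps under probit choice. This weakens the $O(N)$ bound that is assumed in the existing small noise theory, and we verify it for the classes of games named in the abstract. We do not know whether some such condition is needed for the small noise double limit. None is needed for the large population double limit.

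The obstacle to these results is that transitions have no bounded duration. A choice that is almost optimal is nearly free for the Markov chain, but carries a small cost in the control problem. If play can cycle, these small discrepancies may accumulate without limit. We rule this out by playing two estimates against each other. First, in a generic game, a path that uses almost optimal actions can be rerouted along exact payoff ties, which makes the discrepancy per period an arbitrarily small multiple of $\eta$. Second, staying away from the limit points of the best response dynamic requires unusual luck in who revises, and this costs a fixed multiple of $\eta$ per period. The second effect therefore dominates the first. Near the limit points we use a third fact: in every normal form game they fall into countably many classes, within each of which motion is free.

The last step draws on ideas from the stochastic processes literature. We decompose the process into excursions as in Freidlin and Wentzell (1998), and we identify the limit through balance equations across cuts as in Puhalskii (2020). Those authors assume that the relevant classes are finite or locally finite in number, and our countability result takes the place of that assumption.\footnote{Smallness of the set of classes plays a similar role in weak KAM theory; see Fathi, Figalli, and Rifford (2009).} Our proofs work directly with the Markov chain and do not require a sample path large deviation principle.

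\section{The Model}

\subsection{Finite-population games}

There are $N$ agents, who choose from the action set $\acts=\{1,\dots,n\}$, $n\ge2$. Population states lie in the simplex $X=\{x\in\R^n_+:\sum_i x_i=1\}$, and more precisely in the grid $\XN=X\cap\frac1N\mathbb{Z}^n$. We write $e_i$ for the standard basis vectors and $|\cdot|$ for the $\ell^1$ norm. Open sets are open relative to $X$.

Agents are matched to play the symmetric normal form game $A\in\R^{n\times n}$. An action $i$ player who revises at state $x$ consults a payoff vector $\FN(x)\in\R^n$, about which we assume only that
\[
|\FN(x)-Ax|=O(1/N)\quad\text{uniformly in $i$ and $x$.}
\]
This allows simple or clever payoff evaluation, with or without self-matching. Two standard specifications are
\begin{equation}\label{eq:conv}
\FN(x)=Ax\qquad\text{and}\qquad \FN(x)=\tfrac1{N-1}A(Nx-e_i).
\end{equation}

We call $A$ \emph{nondegenerate} if for all nonempty $I,J\subseteq\acts$ with $\#I=\#J$, the only $z\in\R^n$ satisfying
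\begin{equation}\label{eq:nd}
\sum\nolimits_i z_i=0,\qquad z_i=0\text{ for }i\notin I,\qquad (Az)_j=(Az)_{j'}\text{ for }j,j'\in J
\end{equation}
is $z=0$. In words, a change of state that preserves a tie among $k$ actions must alter more than $k$ coordinates. For each pair $(I,J)$, \eqref{eq:nd} is a square linear system in $(z_i)_{i\in I}$. Its determinant is a polynomial in $A$, and is nonzero when the $J\times I$ submatrix of $A$ is the identity. The nondegenerate games therefore form an open dense set of full Lebesgue measure.

\subsection{Revision protocols}

An agent facing payoff vector $\pi$ chooses action $j$ with probability $\rho^\eta_j(\pi)>0$. We assume that there are constants $q\ge1$ and $K_0\ge1$ and Lipschitz functions $d_j:\R^n\to\R_+$ such that
\begin{gather}
K_0^{-1}\big(\max\nolimits_k\pi_k-\pi_j\big)\le d_j(\pi)\le K_0\big(\max\nolimits_k\pi_k-\pi_j\big),\tag{P1}\\
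\rho^\eta_j(\pi)\le K_0\exp\big(-d_j(\pi)^q/\eta\big),\tag{P2}\\
\lim_{\eta\to0}\eta\log\rho^\eta_j(\pi)=-d_j(\pi)^q\quad\text{uniformly on compact sets.}\tag{P3}
\end{gather}
We call $d_j(\pi)$ the \emph{gap} of action $j$. It is zero exactly when $j$ is optimal.

\begin{example}[Logit choice]
If $\rho^\eta_j(\pi)$ is proportional to $\exp(\pi_j/\eta)$, then (P1)--(P3) hold with $q=1$ and $d_j(\pi)=\max_k\pi_k-\pi_j$.
\end{example}

\begin{example}[Probit choice]
Let $H_j$ be the convex cone of payoff vectors at which $j$ is optimal, and let $\rho^\eta_j(\pi)=\Pb(\pi+\sqrt\eta\,\zeta\in H_j)$, where $\zeta$ is a standard normal vector. Take $q=2$, and let $\sqrt2\,d_j(\pi)$ be the Euclidean distance from $\pi$ to $H_j$. Then (P1) is clear, and (P2) follows by enclosing $H_j$ in a half-space at the same distance. The lower bound needed for (P3) holds because $H_j$ contains the Euclidean ball of radius $\eps$ about $\pi'+2\eps e_j$ for every $\pi'\in H_j$.
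\end{example}

\subsection{The stochastic evolutionary process}

In each period one agent is drawn at random to revise. So at state $x$, with probability $x_i\,\rho^\eta_j(\FN(x))$, an action $i$ player chooses action $j$ and the state becomes $x+\frac1N(e_j-e_i)$. We call $d_j(\FN(x))$ the gap of this revision. The resulting Markov chain $\{X_k\}_{k\ge0}$ on $\XN$ is irreducible. We denote its stationary distribution by $\mu^{N,\eta}$, and let $\tau_B=\min\{k\ge1:X_k\in B\}$.

A quantity $\Delta^{N,\eta}\ge0$ tends to zero in the \emph{large population double limit} if
\[
\lim_{\eta\to0}\limsup_{N\to\infty}\Delta^{N,\eta}=0,
\]
and in the \emph{small noise double limit} if $\lim_{N\to\infty}\limsup_{\eta\to0}\Delta^{N,\eta}=0$. A \emph{parameter sequence} is any sequence of pairs $(N,\eta)$ with $N\to\infty$ and $\eta\to0$.

\section{Long Run Behavior}\label{sec:results}

\subsection{Path costs}

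Let $g_j(x)=d_j(Ax)$. Following Sandholm and Staudigl (2016), define the cost of an absolutely continuous path $\phi:[0,T]\to X$ by
\begin{equation}\label{eq:cost}
c(\phi)=\int_0^T\sum_{j\in\acts}g_j(\phi_t)^q\,[\dot\phi_{t,j}]_+\,dt .
\end{equation}
Let $C(x,y)$ be the infimum of $c(\phi)$ over paths of any duration from $x$ to $y$, and let $C(x,B)=\inf_{y\in B}C(x,y)$. The function $C$ satisfies the triangle inequality, and straight paths show that $C(x,y)=O(|x-y|)$. Hence $C$ is bounded and Lipschitz continuous. States $x$ and $y$ are \emph{equivalent} if $C(x,y)=C(y,x)=0$, and a \emph{class} is an equivalence class of this relation.

\subsection{The rate function}

The \emph{best response dynamic} (Gilboa and Matsui, 1991) is the differential inclusion
\begin{equation}\label{eq:br}
\dot\gamma_t=\beta_t-\gamma_t,\quad\text{where $\beta_t\in X$ and $\textstyle\sum_j\beta_{t,j}\,g_j(\gamma_t)=0$, for almost all $t\ge0$.}
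\end{equation}
It has at least one solution from every state. Only optimal actions grow along a solution, so solutions have cost zero. Let $\Lim$ be the closure of the set of all limit points, as $t\to\infty$, of all solutions. This set can be complicated, but it is simple from the point of view of $C$.

\begin{proposition}\label{prop:countable}
In every normal form game, $\Lim$ meets at most countably many classes.
\end{proposition}

A \emph{skeleton} $\Sk$ is the union of $\Lim$ and a finite, possibly empty, subset of $X$. A continuous function $V:X\to\R$ is \emph{balanced on} $\Sk$ if $\min V=0$, if
\begin{equation}\label{eq:B1}
V(y)=\min_{x\in\Sk}\big(V(x)+C(x,y)\big)\quad\text{for all }y\in X,
\end{equation}
and if for every partition of $\Sk$ into two nonempty compact sets $U$ and $U'$,
\begin{equation}\label{eq:B2}
\min_{x\in U,\,y\in U'}\big(V(x)+C(x,y)\big)=\min_{x\in U,\,y\in U'}\big(V(y)+C(y,x)\big).
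\end{equation}
Equation \eqref{eq:B2} says that on the exponential scale, transitions from $U$ to $U'$ are as frequent as transitions back.

In most applications there is a finite set $Z$ that is \emph{accessible}, meaning that $C(x,Z)=0$ for all $x\in X$. The balance equations are then solved by the familiar tree formula. A \emph{$z$-tree} is a spanning tree on $Z$ whose edges are directed toward the root $z$. Let $R_z$ be the least value, over $z$-trees, of the sum of $C$ over the edges, and put
\begin{equation}\label{eq:tree}
V_Z(y)=\min_{z\in Z}\big(R_z+C(z,y)\big)-\min_{z\in Z}R_z .
\end{equation}
This is the formula that appears in the small noise theory of Sandholm and Staudigl (2016).

\begin{proposition}\label{prop:unique}
At most one function is balanced on a given skeleton $\Sk$. If $Z\subseteq\Sk$ is finite and accessible, then $V_Z$ is balanced on $\Sk$.
\end{proposition}

Both propositions are proved in Section \ref{sec:aux}.

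\subsection{The large population double limit}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A$ be nondegenerate. Then there is a function $V$ that is balanced on every skeleton; in particular, $V=V_Z$ for every finite accessible set $Z$. The following statements hold in the large population double limit, and also along every parameter sequence with $\liminf\eta N^q>0$.
\begin{enumerate}
\item[(i)] The stationary distributions satisfy
\[
\max_{x\in\XN}\Big|\frac\eta N\log\mu^{N,\eta}(x)+V(x)\Big|\to0 .
\]
\item[(ii)] Let $B$ be a nonempty open set and $z$ a state, and suppose that every $x\in X$ satisfies $C(x,z)=0$ or $C(x,B)=0$. If the process starts from states $z^N\to z$, then
\[
\frac\eta N\log\Ex\,\tau_B\to C(z,B),\qquad\text{and}\qquad\frac\eta N\log\tau_B\to C(z,B)\ \text{ in probability.}
\]
\end{enumerate}
\end{theorem}

The grid has polynomially many points, so (i) implies that the stationary distribution concentrates on every neighborhood of the set $\{V=0\}$. Part (ii) covers the time to leave the basin of an equilibrium, and the time to reach a neighborhood of the other stable sets.

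\subsection{Orders of limits}

A \emph{discrete path} is a finite sequence of consecutive revisions in $\XN$. If their gaps are $D_1,\dots,D_m$, its cost is $\frac1N\sum_kD_k^q$. Let $C^N(x,y)$ be the least cost of a discrete path from $x$ to $y$. We say that the model has \emph{short paths} if any $x,y\in\XN$ are joined by a discrete path with $O(N^{q+1})$ steps and cost $C^N(x,y)+o(1)$, uniformly in $x$ and $y$.

\begin{theorem}\label{thm:orders}
Let $A$ be nondegenerate.
\begin{enumerate}
\item[(a)] If $n\le q+2$, then statements (i) and (ii) of Theorem \ref{thm:main} hold along every parameter sequence, and so in both double limits.
\item[(b)] If the model has short paths, then these statements hold in both double limits.
\end{enumerate}
\end{theorem}

Part (a) applies to logit choice with up to three actions and to probit choice with up to four.

\section{Applications}\label{sec:app}

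\subsection{Coordination games}

Suppose that $A$ is a \emph{coordination game}, so that every $e_j$ is a strict Nash equilibrium. If $j$ is optimal at $x$, then it is optimal on the whole segment from $x$ to $e_j$, and this segment has cost zero. The set $Z=\{e_1,\dots,e_n\}$ is therefore accessible. By Theorem \ref{thm:main}, in every nondegenerate coordination game the large population double limit is found by comparing trees on the $n$ pure equilibria.

The \emph{marginal bandwagon property} of Kandori and Rob (1998) requires that
\begin{equation}\label{eq:mbp}
A_{jj}-A_{kj}>A_{ji}-A_{ki}
\end{equation}
for all distinct $i,j,k$. In a coordination game, \eqref{eq:mbp} also holds when $i=k\ne j$.

\begin{corollary}\label{cor:mbp}
Let $A$ be a nondegenerate coordination game with the marginal bandwagon property and any number of actions, and let payoffs take either form in \eqref{eq:conv}. Then statements (i) and (ii) of Theorem \ref{thm:main} hold in both double limits.
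\end{corollary}

The proof, in Section \ref{sec:aux}, checks that the model has short paths. Explicit solutions obtained for the small noise double limit now apply to the other order as well.

\begin{example}
Consider logit choice in a game as in Corollary \ref{cor:mbp}, with $\FN(x)=Ax$. Suppose that each nonempty set of actions is the support of a unique Nash equilibrium. Let $B$ be the set of states at which action 1 is not optimal. Hwang and Rey-Bellet (2021) show that in the small noise double limit, the cheapest route from $e_1$ to $B$ repeats a single mistake, and so follows an edge of $X$. Evaluating \eqref{eq:cost} along the edges, we conclude that in the large population double limit too,
\[
\frac\eta N\log\Ex_{e_1}\tau_B\to\min_{j\ne1}\frac{(A_{11}-A_{j1})^2}{2\,(A_{11}-A_{j1}+A_{jj}-A_{1j})}.
\]
The game need not admit a potential function.
\end{example}

\subsection{Discussion}

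We have not shown that every nondegenerate game has short paths, so for general games with $n>q+2$ the small noise side of the comparison remains conditional. Our results do confine any disagreement in a nondegenerate game. It can arise only at noise levels $\eta=o(N^{-q})$, and only through transitions in which the number of switches per agent is of larger order than $N^q$.

The arguments use the linearity of payoffs and the continuity of the gaps, so they do not cover nonlinear population games or best responses with uniform mutations. Nor do they cover matching between several populations. There a population's payoffs do not depend on its own state, and the analogue of nondegeneracy fails identically.

\section{Analysis}\label{sec:analysis}

We begin with an overview. Call a parameter sequence \emph{regular} if for all $\eps,\theta>0$, all of its sufficiently late terms satisfy
\begin{equation}\label{eq:regular}
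\Pb_x(X_m=y)\le\exp\Big(-\frac N\eta\big(C(x,y)-\eps\big)+\theta m\Big)\quad\text{for all $x,y\in\XN$ and $m\ge1$.}
\end{equation}
The essential point is that $\theta$ can be made arbitrarily small. Section \ref{sec:ties} states the deterministic estimate that makes this possible, and Section \ref{sec:trans} uses it to show that the sequences we need are regular. Section \ref{sec:exc} removes the term $\theta m$ for excursions away from a skeleton. Sections \ref{sec:stat} and \ref{sec:wait} then prove statements (i) and (ii) along every regular sequence. Terms written $o(1)$ vanish along the parameter sequence, uniformly in the states and in $m$.

\subsection{Choices near ties}\label{sec:ties}

For $\delta>0$, let $c_\delta$ be the path cost that results when choices with gaps up to $\delta$ are free:
\[
c_\delta(\phi)=\int_0^T\sum_j g_j(\phi_t)^q\,1\{g_j(\phi_t)>\delta\}\,[\dot\phi_{t,j}]_+\,dt .
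\]
Let $\ell(\phi)=\int_0^T|\dot\phi_t|\,dt$ be the length of $\phi$. Clearly $c(\phi)\le c_\delta(\phi)+\delta^q\ell(\phi)$. In a nondegenerate game, a change of path removes almost all of the last term.

\begin{proposition}\label{prop:ties}
Let $A$ be nondegenerate. For each $\eps>0$ there is a $K_\eps$ such that for every $\delta>0$ and every absolutely continuous path $\phi$ from $x$ to $y$,
\[
C(x,y)\le(1+\eps)\,c_\delta(\phi)+\eps\,\delta^q\ell(\phi)+K_\eps\delta^{q+1}.
\]
\end{proposition}

The proof is in Section \ref{sec:tiesproof}. It is the only place where nondegeneracy is used.

We will apply this result to the affine interpolation of a discrete path. Along the segment produced by a switch to action $j$ with gap $D$, we have $g_j\le D+O(1/N)$. So given $\eps>0$, there is an $M_\eps$ such that if $\delta\ge M_\eps/N$, then on this segment
\[
g_j^q\,1\{g_j>\delta\}\le(1+\eps)\,D^q\,1\{D>\delta/2\}.
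\]
Each segment has length at most $2/N$. Thus for $0<\eps'\le\eps$ and $\delta\ge M_\eps/N$, every discrete path from $x$ to $y$ with gaps $D_1,\dots,D_m$ satisfies
\begin{equation}\label{eq:discrete}
C(x,y)\le\frac{(1+\eps)^2}N\sum_{k=1}^mW_k+\frac{2\eps'\delta^qm}N+K_{\eps'}\delta^{q+1},\quad\text{where }W_k=D_k^q\,1\{D_k>\delta/2\}.
\end{equation}
Note that $M_\eps$ does not depend on $\eps'$.

\subsection{Transition probabilities}\label{sec:trans}

The lower bound holds along every parameter sequence.

\begin{lemma}\label{lem:lower}
For each $\eps>0$ there is a $p$ such that for $N$ large and $\eta$ small, and for all $x,y\in\XN$, some $m\le pN$ satisfies
$\Pb_x(X_m=y)\ge\exp\big(-\frac N\eta(C(x,y)+\eps)\big)$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for the functions $g_j^q$ on $X$, and put
\[
\bar c(v,w)=\sum\nolimits_j\big(g_j(v)^q+L|w-v|\big)[w_j-v_j]_+ .
\]
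Sampling a nearly optimal path finely gives states $x=v_0,v_1,\dots,v_p=y$ with $\sum_k\bar c(v_{k-1},v_k)<C(x,y)+\eps/2$. This inequality survives small changes in $x$ and $y$, so by compactness one value of $p$ serves for all pairs. Rounding the $v_k$ to $\XN$ changes the sum by $o(1)$.

Join consecutive grid points $v$ and $w$ by at most $N$ switches, moving each coordinate monotonically. By (P3), the product of the choice probabilities along the way is at least $\exp(-\frac N\eta(\bar c(v,w)+o(1)))$. If action $i$ loses $k$ players, the probabilities of drawing them have product at least $k!/N^k\ge e^{-N}$. So the draws along the whole path contribute at least $e^{-npN}=\exp(-\frac N\eta\,o(1))$.
\end{proof}

The grid points of an open set become dense in it as $N$ grows. Applying Lemma \ref{lem:lower} to successive blocks of $pN+1$ periods thus shows that for any nonempty open set $O$,
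\begin{equation}\label{eq:hit}
\max_{x\in\XN}\Ex_x\tau_O\le\exp\Big(\frac N\eta\Big(\max_{x\in X}C(x,O)+o(1)\Big)\Big).
\end{equation}

For the upper bound, let $w_N$ be the smallest positive value of $D^q$ over the finitely many gaps $D$ of revisions in $\XN$, with $w_N=1$ if there is none. The numbers $w_N$ are bounded.

\begin{proposition}\label{prop:regular}
Let $A$ be nondegenerate. A parameter sequence is regular if
\textup{(a)} $\liminf\eta N^q>0$, or if
\textup{(b)} $n\le q+2$, or if
\textup{(c)} the model has short paths and $\eta\le w_N/N$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$ and $\theta>0$. Put $\delta=M\max\{\eta^{1/q},1/N\}$, where $M\ge M_\eps$ is so large that $1+nK_0e^{-\eps(M/2)^q}\le e^{\theta/2}$. Define $W_k$ as in \eqref{eq:discrete} from the $k$th revision of the process. By (P2), the conditional expectation of $e^{(1-\eps)W_k/\eta}$ given the past is at most
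\[
1+nK_0\exp\big(-\eps(\delta/2)^q/\eta\big)\le e^{\theta/2}.
\]
Markov's inequality then gives, for every real $w$,
\begin{equation}\label{eq:chernoff}
\Pb_x\Big(\frac1N\sum_{k=1}^mW_k\ge w\Big)\le\exp\Big(-(1-\eps)\frac N\eta\,w+\frac{\theta m}2\Big).
\end{equation}

(a) Here $\delta^q/\eta$ is bounded, so we can fix $\eps'\le\eps$ with $2\eps'\delta^q\le\theta\eta/2$. By \eqref{eq:discrete}, the event $\{X_m=y\}$ implies the event in \eqref{eq:chernoff} with
\[
w=\frac{C(x,y)}{(1+\eps)^2}-\frac{\theta\eta m}{2N}-o(1).
\]
Therefore
\[
\Pb_x(X_m=y)\le\exp\Big(-\frac N\eta\Big(\frac{1-\eps}{(1+\eps)^2}\,C(x,y)-o(1)\Big)+\theta m\Big).
\]
Since $C$ is bounded and $\eps$ is arbitrary, the sequence is regular.

(b) By (a), it is enough to treat the terms with $\eta N^q\le1$, for which $\delta=M/N$. Erase the loops from a sample path that runs from $x$ to $y$. This does not increase $\sum_kW_k$, and it leaves at most $\#\XN\le(2N)^{n-1}$ steps. For the erased path, the middle term on the right of \eqref{eq:discrete} is at most $2^n\eps'M^qN^{n-2-q}$, which is less than $\eps$ if $\eps'$ is small. So we can apply \eqref{eq:chernoff} with $w=(1+\eps)^{-2}C(x,y)-\eps-o(1)$.

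(c) Apply \eqref{eq:discrete} with $\delta=M_\eps/N$ to the paths in the definition of short paths. The middle term is $O(\eps'M_\eps^q)$. Letting $N\to\infty$, then $\eps'\to0$, and then $\eps\to0$ shows that $C\le C^N+o(1)$. Next, \eqref{eq:chernoff} eventually holds with $D_k^q$ in place of $W_k$, because the conditional expectation of $e^{(1-\eps)D_k^q/\eta}$ is at most $1+nK_0e^{-\eps w_N/\eta}\le1+nK_0e^{-\eps N}$. Now take $w=C^N(x,y)$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:orders} will follow once we construct $V$ and prove (i) and (ii) along regular sequences. Indeed, a statement that fails in the large population double limit fails along some parameter sequence with $\eta N^q\ge1$. One that fails in the small noise double limit fails along some parameter sequence with $\eta\le w_N/N$.

\subsection{Excursions}\label{sec:exc}

The next two lemmas are versions of standard stochastic approximation arguments; compare Roth and Sandholm (2013).

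\begin{lemma}\label{lem:compact}
Let $\gamma^k,\beta^k:[0,T]\to X$ be measurable. Suppose that as $k\to\infty$,
\[
\sup_{t\le T}\Big|\gamma^k_t-\gamma^k_0-\int_0^t(\beta^k_s-\gamma^k_s)\,ds\Big|\to0\quad\text{and}\quad\int_0^T\sum_j\beta^k_{s,j}\,g_j(\gamma^k_s)\,ds\to0 .
\]
Then a subsequence of $\{\gamma^k\}$ converges uniformly to a solution of \eqref{eq:br} on $[0,T]$. In particular, the set of solutions on $[0,\infty)$ is compact under locally uniform convergence.
\end{lemma}

\begin{proof}
The $\gamma^k$ are within a vanishing uniform distance of $2$-Lipschitz functions. So along a subsequence, $\gamma^k$ converges uniformly and $\beta^k$ converges weakly in $L^2$ to an $X$-valued function. Both integrals pass to the limit, which gives \eqref{eq:br}.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $G$ be an open set containing $\Lim$. There are constants $\alpha,K>0$ such that for $N$ large and $\eta$ small, and for all $x$ and $m$,
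\[
\Pb_x(X_k\notin G\text{ for }0<k<m)\le e^{KN-\alpha m}.
\]
\end{lemma}

\begin{proof}
There is an integer $T\ge1$ such that every solution of \eqref{eq:br} meets $G$ during $[0,T]$. Otherwise Lemma \ref{lem:compact} would give a solution that never enters $G$, although its limit points lie in $\Lim$. Write
\[
X_{k+1}-X_k=\tfrac1N(\beta_k-X_k)+Y_{k+1}-Y_k,\qquad\beta_k=\sum\nolimits_iX_{k,i}\,\rho^\eta(\FN(X_k)),
\]
with $Y_0=0$. Then $\{Y_k\}$ is a martingale whose coordinates have increments bounded by $2/N$. By (P2), $\sum_j\beta_{k,j}\,g_j(X_k)\to0$ uniformly as $N\to\infty$ and $\eta\to0$.

It follows that there is an $\eps>0$ such that if $1/N$, $\eta$, and $\max_{k\le NT}|Y_k|$ are all at most $\eps$, then $X_k\in G$ for some $k\in\{1,\dots,NT\}$. If not, Lemma \ref{lem:compact}, applied to paths $t\mapsto X_{\lfloor Nt\rfloor}$, would give a solution that stays in the closed set $X\setminus G$ during $[0,T]$.

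By the Azuma--Hoeffding inequality, the probability that $\max_{k\le NT}|Y_k|>\eps$ is at most $2n\exp(-N\eps^2/(8n^2T))$. For some $\alpha>0$ and all large $N$, this is at most $e^{-\alpha NT}$. Applying the Markov property to blocks of $NT$ periods proves the lemma with $K=\alpha T$.
\end{proof}

For an open set $G\supseteq\Lim$ and $x,y\in\XN$, define
\[
Q_G(x,y)=\sum_{m\ge1}\Pb_x\big(X_m=y\text{, and }X_k\notin G\text{ for }0<k<m\big).
\]
When $y\in G$, this is the probability that the next visit to $G$ is at $y$.

\begin{proposition}\label{prop:exc}
Along any regular sequence, $Q_G(x,y)\le\exp\big(-\frac N\eta(C(x,y)-o(1))\big)$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$, take $\alpha$ and $K$ from Lemma \ref{lem:avoid}, and use \eqref{eq:regular} with $\theta=\eps\alpha/2$. The $m$th term of $Q_G(x,y)$ obeys both \eqref{eq:regular} and the bound in Lemma \ref{lem:avoid}. Taking the geometric mean of the two bounds with weights $1-\eps$ and $\eps$, we find that this term is at most
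\[
\exp\Big(-(1-\eps)\frac N\eta\big(C(x,y)-\eps\big)+\eps KN-\frac{\eps\alpha m}2\Big).
\]
The sum of $e^{-\eps\alpha m/2}$ over $m$ is a constant, and $\eps KN=\frac N\eta\,o(1)$. Since $\eps$ is arbitrary, the result follows.
\end{proof}

\subsection{Stationary distributions}\label{sec:stat}

Fix a regular sequence and a skeleton $\Sk$. Write $\mu=\mu^{N,\eta}$ and $V^{N,\eta}=-\frac\eta N\log\mu$. Sums over states below run over $\XN$. They have polynomially many terms, so on the scale $N/\eta$ each is determined by its largest term. In particular, $\min V^{N,\eta}\to0$.

Since $\mu(y)\ge\mu(x)\,\Pb_x(X_m=y)$, Lemma \ref{lem:lower} gives
\[
V^{N,\eta}(y)\le V^{N,\eta}(x)+C(x,y)+o(1).
\]
Hence $V^{N,\eta}$ is within $o(1)$ of the function $y\mapsto\min_{x\in\XN}(V^{N,\eta}(x)+C(x,y))$. These functions are uniformly bounded and uniformly Lipschitz on $X$. So every subsequence has a further subsequence along which $V^{N,\eta}$ converges uniformly to a continuous function $V$, and
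\begin{equation}\label{eq:sub}
\min V=0,\qquad V(y)\le V(x)+C(x,y)\quad\text{for all }x,y\in X.
\end{equation}
We show that any such $V$ is balanced on $\Sk$.

Let $G$ be the open $r$-neighborhood of $\Sk$. Decomposing the stationary process according to its most recent visit to $G$ gives
\begin{equation}\label{eq:lastexit}
\mu(y)=\sum_{x\in G}\mu(x)\,Q_G(x,y)\quad\text{for all }y\in\XN.
\end{equation}
Proposition \ref{prop:exc} then implies that $V(y)\ge\inf_{x\in G}(V(x)+C(x,y))$. Letting $r\to0$ and using \eqref{eq:sub} proves \eqref{eq:B1}.

Next let $U,U'$ be a partition of $\Sk$ into nonempty compact sets. For small $r$, the set $G$ is the disjoint union of their $r$-neighborhoods $O$ and $O'$. The restriction of $Q_G$ to $G$ is a stochastic matrix, and by \eqref{eq:lastexit} it leaves the restriction of $\mu$ invariant. The flows in the two directions are therefore equal:
\[
\Phi:=\sum_{x\in O,\,y\in O'}\mu(x)\,Q_G(x,y)=\sum_{x\in O,\,y\in O'}\mu(y)\,Q_G(y,x).
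\]
A sample path that goes from $x\in O$ to $y\in O'$ in $m$ steps has a time $k<m$ at which it is in $O$ and its next visit to $G$ is in $O'$. For each $k$, this event has stationary probability $\Phi$. Hence $\mu(x)\,\Pb_x(X_m=y)\le m\Phi$. Applying Lemma \ref{lem:lower} to this inequality, and Proposition \ref{prop:exc} to the second expression for $\Phi$, we obtain
\[
\inf_{x\in O,\,y\in O'}\big(V(y)+C(y,x)\big)-o(1)\le-\frac\eta N\log\Phi\le\min_{x\in U,\,y\in U'}\big(V(x)+C(x,y)\big)+o(1).
\]
Passing to the limit and then letting $r\to0$ gives one inequality in \eqref{eq:B2}. Exchanging $U$ and $U'$ gives the other.

Thus every subsequential limit is balanced on every skeleton. By Proposition \ref{prop:unique}, all such limits coincide, for all regular sequences, and they equal $V_Z$ whenever $Z$ is finite and accessible. This proves the existence of $V$ and statement (i).

\subsection{Waiting times}\label{sec:wait}

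Fix a regular sequence, let $z$ and $B$ be as in statement (ii), and put $r=C(z,B)$. Every state $x$ satisfies $C(x,B)\le r$, so \eqref{eq:hit} and Markov's inequality give the upper bounds in (ii). The lower bounds are trivial if $r=0$. If $r>0$, both follow once we show that for each $\eps\in(0,r/2)$ and all $m$,
\begin{equation}\label{eq:early}
\Pb_{z^N}(\tau_B\le m)\le m\exp\Big(-\frac N\eta\big(r-\eps-o(1)\big)\Big),
\end{equation}
since we can then take $m=\lfloor\exp(\frac N\eta(r-2\eps))\rfloor$.

Let $u(x)=\min\{C(z,x),r\}$. Then $u(y)-u(x)\le C(x,y)$, so $u$ is constant on classes. By Proposition \ref{prop:countable}, the compact set $u(\Lim)\cup\{0,r\}$ is countable. Cover it by disjoint open intervals $I_0,\dots,I_p$, listed in increasing order, with total length less than $\eps$, and with $0\in I_0$ and $r\in I_p$. Put $G_a=u^{-1}(I_a)$ and $G=\bigcup_aG_a$. Let $h_a$ be the total length of the spaces between the intervals $I_0,\dots,I_a$. Then $h_0=0$, $h_p\ge r-\eps$, and
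\[
C(x,y)\ge h_a-h_b\quad\text{whenever $b<a$, $x\in G_b$, and $y\in G_a\cup\dots\cup G_p$.}
\]
Also, $z\in G_0$ and $B\subseteq G_p$, so $C(x,G_0\cup G_p)=0$ for all $x$. We may assume that $z^N\in G_0$.

Consider the times $k<\min\{m,\tau_{G_p}\}$. Let $\nu_a$ be the expected number of such times at which $X_k\in G_a$, so that $\nu_0\le m$. Call such a time an \emph{ascent to level $a$} if $X_k\in G_0\cup\dots\cup G_{a-1}$ and the next visit to $G$ is in $G_a\cup\dots\cup G_p$. Let $\xi_a$ be the expected number of ascents to level $a$. Proposition \ref{prop:exc} gives
\[
\xi_a\le\sum_{b<a}\nu_b\exp\Big(-\frac N\eta\big(h_a-h_b-o(1)\big)\Big).
\]
For $0<a<p$, every visit counted in $\nu_a$ occurs at or after the completion of an ascent to level $a$, and before the next visit to $G_0\cup G_p$. So the strong Markov property and \eqref{eq:hit} give
\[
\nu_a\le\xi_a\max_x\Ex_x\tau_{G_0\cup G_p}\le\xi_a\exp\Big(\frac N\eta\,o(1)\Big).
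\]
By induction, $\xi_a\le m\exp(-\frac N\eta(h_a-o(1)))$ for $a=1,\dots,p$. If $\tau_B\le m$, there is an ascent to level $p$. Hence $\Pb_{z^N}(\tau_B\le m)\le\xi_p$, which proves \eqref{eq:early} and statement (ii).

\section{Proof of Proposition \ref{prop:ties}}\label{sec:tiesproof}

Suppose that the actions in a set $J$ have gaps at most $r$ at two states. Along the straight path between these states, the growth of the actions in $J$ may cost as much as $r^q$ per unit of length. The following lemma reduces their total cost to order $r^{q+1}$, however far apart the states are. Write $\langle x,y\rangle$ for the set of states whose coordinates all lie weakly between those of $x$ and $y$.

\begin{lemma}\label{lem:snap}
Let $A$ be nondegenerate. There is a $K_1$ with the following property. Let $x,y\in X$, $r>0$, and $\emptyset\ne J\subseteq\acts$. Suppose that $g_j(x)\le r$ and $g_j(y)\le r$ for all $j\in J$, and that no action outside $J$ is optimal anywhere in $\langle x,y\rangle$. Then
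\[
C(x,y)\le K_1r^{q+1}+\sum_{l\notin J}[y_l-x_l]_+\max_{\langle x,y\rangle}g_l^q .
\]
\end{lemma}

\begin{proof}
Let $k=\#J$ and $z=y-x$. By (P1) and linearity, the payoffs of the actions in $J$ differ by at most $K_0r$ at each point of the segment from $x$ to $y$. So the numbers $(Az)_j$, $j\in J$, differ by at most $2K_0r$. The finitely many square systems \eqref{eq:nd} are invertible. Hence there is a $K\ge1$, depending only on $A$ and $K_0$, such that for each set $I$ of $k$ actions:
\begin{enumerate}
\item[(1)] for each $w$ on the segment there is a vector $h$, supported in $I$, with $\sum_ih_i=0$ and $|h|\le Kr$, such that $(A(w+h))_j$ is the same for all $j\in J$;
\item[(2)] $|z|\le K(r+\max_{i\notin I}|z_i|)$, where an empty maximum is zero.
\end{enumerate}
Let $I$ index the $k$ largest of the numbers $|z_i|$, and let $s=\min_{i\in I}|z_i|$. By (2), $|z|\le K(r+s)$.

If $s<4Kr$, then $|z|\le5K^2r$. Along the straight path from $x$ to $y$, the actions in $J$ have gaps $O(r)$ and grow by $O(r)$, which gives the result.

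Otherwise, put $t=Kr/s\le\frac14$. Use (1) to choose
\[
x'=x+tz+h,\qquad y'=y-tz+h',
\]
so that the actions in $J$ have equal payoffs at $x'$ and at $y'$. Since $h$ and $h'$ are supported in $I$ and $Kr=ts$, we have $|h_i|,|h'_i|\le t|z_i|$ for every $i$. Hence $x'_i$ lies in the half of the interval from $x_i$ to $y_i$ nearer to $x_i$, and $y'_i$ lies in the other half. The polygonal path through $x,x',y',y$ is therefore monotone in each coordinate, and it stays in $\langle x,y\rangle\subseteq X$.

Along this path, the actions outside $J$ cost no more than the sum in the statement. On the middle segment the actions in $J$ are tied, and one of them is optimal, so they cost nothing. The two outer segments have length at most $t|z|+Kr\le3K^2r$. On them the actions in $J$ have gaps $O(r)$, and so cost $O(r^{q+1})$.
\end{proof}

We now prove the proposition by induction on the number of actions that are nearly tied. Parametrize $\phi$ by arc length, which does not change $c_\delta(\phi)$. Define the \emph{excess} of a time interval $E=[s,t]$ by
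\[
e(E)=C(\phi_s,\phi_t)-(1+\eps)\,c_\delta(\phi|_E),
\]
and write $|E|=t-s$. By the triangle inequality, the excess of an interval is at most the sum of the excesses of the pieces in any subdivision. Let $\Lambda$ be a Lipschitz constant for the $g_j$. Let $g_{(1)}(x)\le\dots\le g_{(n)}(x)$ be the gaps at $x$ in increasing order, so that $g_{(1)}=0$, and set $g_{(n+1)}=\infty$.

\medskip\noindent\emph{Claim.} For $k=1,\dots,n$ there are constants $a_k\ge2$ and $\kappa_k\ge0$, independent of $\delta$ and $\phi$, such that
\begin{equation}\label{eq:claim}
g_{(k+1)}(\phi_t)\ge a_k\delta\text{ for all }t\in E\quad\Longrightarrow\quad e(E)\le k\eps\,\delta^q|E|+\kappa_k\delta^{q+1}.
\end{equation}
When $k=n$ the hypothesis is vacuous. Replacing $\eps$ by $\eps/n$ then gives the proposition.

For $k=1$, take $a_1=2$ and $\kappa_1=0$. On $E$, every gap is either zero or larger than $\delta$. So $c_\delta$ agrees with $c$ there, and $e(E)\le0$.

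Suppose that the claim holds for $k-1$. Put
\[
r=a_{k-1}\delta,\qquad\kappa_k=2\kappa_{k-1}+K_1a_{k-1}^{q+1},\qquad\lambda=\kappa_k/\eps,
\]
and choose $a_k$ so large that
\begin{equation}\label{eq:ak}
a_k-\Lambda\lambda>a_{k-1}\qquad\text{and}\qquad\Big(\frac{a_k+\Lambda\lambda}{a_k-\Lambda\lambda}\Big)^q\le1+\eps .
\end{equation}
Let $E$ satisfy the hypothesis of \eqref{eq:claim}. Divide it into at most $|E|/(\lambda\delta)+1$ pieces of length at most $\lambda\delta$. It is enough to show that each piece $P$ satisfies
\begin{equation}\label{eq:piece}
e(P)\le(k-1)\eps\,\delta^q|P|+\kappa_k\delta^{q+1},
\end{equation}
because summing \eqref{eq:piece} and using $\kappa_k/\lambda=\eps$ gives \eqref{eq:claim}.

If $g_{(k)}(\phi)\ge r$ throughout $P$, then \eqref{eq:piece} follows from the inductive hypothesis. Otherwise, let $s$ and $t$ be the first and last times in $P$ at which $g_{(k)}(\phi)\le r$. The inductive hypothesis applies to the parts of $P$ before $s$ and after $t$. Their excesses total at most $(k-1)\eps\,\delta^q|P|+2\kappa_{k-1}\delta^{q+1}$. So it remains to show that $e([s,t])\le K_1r^{q+1}$.

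At $\phi_s$, exactly $k$ actions have gaps at most $r$. Call this set $J$. Every $l\notin J$ has $g_l(\phi_s)\ge a_k\delta$. Both $\phi([s,t])$ and $\langle\phi_s,\phi_t\rangle$ lie in the closed ball of radius $\lambda\delta$ about $\phi_s$. By \eqref{eq:ak}, for each $l\notin J$ we have on this ball
\[
g_l>r>\delta\qquad\text{and}\qquad\max g_l^q\le(1+\eps)\min g_l^q .
\]
At least $k$ actions have gaps at most $r$ at $\phi_t$, so these actions must again be those in $J$. Lemma \ref{lem:snap} therefore applies to $\phi_s$ and $\phi_t$. Since $[\phi_{t,l}-\phi_{s,l}]_+\le\int_s^t[\dot\phi_{v,l}]_+\,dv$, it gives
\[
C(\phi_s,\phi_t)\le K_1r^{q+1}+(1+\eps)\int_s^t\sum_{l\notin J}g_l(\phi_v)^q[\dot\phi_{v,l}]_+\,dv\le K_1r^{q+1}+(1+\eps)\,c_\delta(\phi|_{[s,t]}).
\]
This proves \eqref{eq:piece}, and with it the claim and the proposition.

\section{Proofs for Sections \ref{sec:results} and \ref{sec:app}}\label{sec:aux}

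\begin{proof}[Proof of Proposition \ref{prop:countable}]
We first show that from each $x\in\Lim$ there is a solution $\gamma$ of \eqref{eq:br} with $C(\gamma_1,x)=0$. By Lemma \ref{lem:compact}, the set of states with this property is closed. So we may suppose that $x=\lim_k\psi_{t_k}$ for some solution $\psi$ and times $t_k\to\infty$. Along a subsequence, the solutions $\psi_{t_k+\,\cdot}$ converge to a solution $\gamma$ from $x$. We have $C(\psi_{t_k+1},\psi_{t_l})=0$ whenever $t_l\ge t_k+1$. Letting $l\to\infty$ and then $k\to\infty$ gives $C(\gamma_1,x)=0$. It follows that all of the states $\gamma_t$, $t\in[0,1]$, are equivalent to $x$.

For $J,S\subseteq\acts$, let $\Sigma(J,S)$ be the set of states whose set of optimal actions is $J$ and whose support is $S$. These finitely many convex sets partition $X$. Fix a countable dense subset of each. We will show that $x$ is equivalent to a point of one of these subsets.

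Some $\Sigma=\Sigma(J,S)$ contains $\gamma_t$ for uncountably many $t\in[0,1]$. One of these times, $s$, is a limit from the right of others. So we can choose $t\in(s,1]$ such that $\gamma_t\in\Sigma$ and no action outside $J$ is optimal during $[s,t]$. Then $\gamma_{t,l}=e^{-(t-s)}\gamma_{s,l}$ for $l\notin J$. The set
\[
\{w\in\Sigma:\ \gamma_{t,l}<w_l<\gamma_{s,l}\text{ for all }l\in S\setminus J\}
\]
is open relative to $\Sigma$ and contains $\frac12(\gamma_s+\gamma_t)$. Hence it contains a point $w$ of the chosen dense subset. The segments from $\gamma_s$ to $w$ and from $w$ to $\gamma_t$ lie in $\Sigma$, and only actions in $J$ grow along them. They have cost zero, so $w$ is equivalent to $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
The arguments adapt those of Puhalskii (2020). Let $V$ and $V'$ be balanced on $\Sk$. By \eqref{eq:B1} and the triangle inequality, both satisfy \eqref{eq:sub}, and so both are constant on classes. By Proposition \ref{prop:countable}, $V-V'$ takes countably many values on $\Sk$. If it is not constant there, choose a number $b$ that lies between two of these values but is not one of them. Then
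\[
U=\{x\in\Sk:V(x)-V'(x)>b\},\qquad U'=\{x\in\Sk:V(x)-V'(x)<b\}
\]
partition $\Sk$ into nonempty compact sets. Passing from $V'$ to $V$ raises the left side of \eqref{eq:B2} by more than $b$ and the right side by less than $b$, a contradiction. So $V-V'$ is constant on $\Sk$, and hence on $X$ by \eqref{eq:B1}. The constant is zero because both functions have minimum zero.

Now let $Z\subseteq\Sk$ be finite and accessible. Adding a constant affects neither \eqref{eq:B1} nor \eqref{eq:B2}, so it is enough to verify them for $W(y)=\min_{z\in Z}(R_z+C(z,y))$. We have $W(z)\le R_z$ and $W(y)\le W(x)+C(x,y)$, which give \eqref{eq:B1}.

For \eqref{eq:B2}, let the minimum on the left equal $b$ and be attained at $x\in U$ and $y\in U'$. By symmetry, it is enough to find $v'\in U'$ and $v\in U$ with $W(v')+C(v',v)\le b$. Choose $z,z'\in Z$ with $W(x)=R_z+C(z,x)$ and $C(y,z')=0$. If $z\in U'$, take $(v',v)=(z,x)$. If $z'\in U$, take $(v',v)=(y,z')$. In the remaining case, $z\in U$, $z'\in U'$, and $R_z+C(z,z')\le b$. Adding the edge $(z,z')$ to an optimal $z$-tree creates a directed cycle, which must contain an edge $(v',v)$ from $U'$ to $U$. Deleting that edge leaves a $v'$-tree. Hence
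\[
W(v')+C(v',v)\le R_{v'}+C(v',v)\le R_z+C(z,z')\le b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mbp}]
By Theorem \ref{thm:orders}(b), it is enough to show that the model has short paths. Among the cheapest discrete paths between two states, take one with the fewest steps. Its cost is bounded uniformly in $N$, since any two states are joined by at most $N$ switches. Say that its $k$th step is a switch from $i_k$ to $j_k\ne i_k$ at state $x_k$.

Suppose first that $\FN(x)=Ax$. Let $f(x)=\max_l(Ax)_l-\frac1n\sum_l(Ax)_l$. By \eqref{eq:mbp}, there is a $b>0$ such that for all $i\ne j$, the $j$th component of $A(e_j-e_i)$ exceeds the average component by at least $2b$. Hence
\[
f(x_{k+1})\ge f(x_k)+\frac{2b}N-\Big(\max_l(Ax_k)_l-(Ax_k)_{j_k}\Big).
\]
By (P1), a step whose payoff loss exceeds $b/N$ costs at least $(b/K_0)^qN^{-q-1}$. So there are $O(N^{q+1})$ such steps, and each lowers $f$ by at most $O(1/N)$. Every other step raises $f$ by at least $b/N$. Since $f$ is bounded, there are $O(N^{q+1})$ steps in all.

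Under the second specification in \eqref{eq:conv}, the $k$th revision uses the payoff vector $Ay_k$, where $y_k=(Nx_k-e_{i_k})/(N-1)\in X$. These states satisfy
\[
y_{k+1}=y_k+\tfrac1{N-1}(e_{j_k}-e_{i_{k+1}}).
\]
If $i_{k+1}=j_k$, then $y_{k+1}=y_k$, and steps $k$ and $k+1$ could be merged into one without raising the cost. Thus $i_{k+1}\ne j_k$, and the preceding argument applies to $f(y_k)$ with $N-1$ in place of $N$.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\noindent\hspace{-1.5em}Arigapudi, S. (2020). Exit from equilibrium in coordination games under probit choice. \emph{Games and Economic Behavior} 122, 168--202.

Binmore, K. and Samuelson, L. (1997). Muddling through: Noisy equilibrium selection. \emph{Journal of Economic Theory} 74, 235--265.

Fathi, A., Figalli, A., and Rifford, L. (2009). On the Hausdorff dimension of the Mather quotient. \emph{Communications on Pure and Applied Mathematics} 62, 445--500.

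Foster, D. P. and Young, H. P. (1990). Stochastic evolutionary game dynamics. \emph{Theoretical Population Biology} 38, 219--232.

Freidlin, M. I. and Wentzell, A. D. (1998). \emph{Random Perturbations of Dynamical Systems}, second edition. Springer.

Gilboa, I. and Matsui, A. (1991). Social stability and equilibrium. \emph{Econometrica} 59, 859--867.

Hwang, S.-H. and Rey-Bellet, L. (2021). Positive feedback in coordination games: Stochastic evolutionary dynamics and the logit choice rule. \emph{Games and Economic Behavior} 126, 355--373.

Kandori, M., Mailath, G. J., and Rob, R. (1993). Learning, mutation, and long run equilibria in games. \emph{Econometrica} 61, 29--56.

Kandori, M. and Rob, R. (1998). Bandwagon effects and long run technology choice. \emph{Games and Economic Behavior} 22, 30--60.

Puhalskii, A. A. (2020). Large deviation limits of invariant measures. arXiv:2006.16456.

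Roth, G. and Sandholm, W. H. (2013). Stochastic approximations with constant step size and differential inclusions. \emph{SIAM Journal on Control and Optimization} 51, 525--555.

Sandholm, W. H. (2010). Orders of limits for stationary distributions, stochastic dominance, and stochastic stability. \emph{Theoretical Economics} 5, 1--26.

Sandholm, W. H. and Staudigl, M. (2016). Large deviations and stochastic stability in the small noise double limit. \emph{Theoretical Economics} 11, 279--355.

Sandholm, W. H. and Staudigl, M. (2018). Sample path large deviations for stochastic evolutionary game dynamics. \emph{Mathematics of Operations Research} 43, 1348--1377.

Sandholm, W. H., Tran, H. V., and Arigapudi, S. (2022). Hamilton--Jacobi equations with semilinear costs and state constraints, with applications to large deviations in games. \emph{Mathematics of Operations Research} 47, 72--99.

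Staudigl, M., Arigapudi, S., and Sandholm, W. H. (2022). Large deviations and stochastic stability in population games. \emph{Journal of Dynamics and Games} 9.

Tran, H. V. (2023). Selection problems in large deviations in games under the logit choice protocol. \emph{Minimax Theory and its Applications} 8, 235--255.

Young, H. P. (1993). The evolution of conventions. \emph{Econometrica} 61, 57--84.

\endgroup
\end{document}
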